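# THE COMPLETE LIST OF n-DEPENDENT VOLTERRA TYPE EQUATIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Chains with nearest-neighbour coupling model populations and particle lattices, and their evolution law often changes from site to site. It is natural to ask which of these inhomogeneous chains are integrable. The formal symmetry approach [1] turns the existence of generalized symmetries and conservation laws into explicit conditions on the right-hand side. We apply it to
$$\dot u_n=f_n(u_{n+1},u_n,u_{n-1}),\qquad n\in\mathbb Z,\tag{1.1}$$
where no relation between the functions $f_n$ is assumed.

Yamilov classified the $n$-independent case [2, 3]. Levi and Yamilov [4] derived five necessary conditions for (1.1). They solved one of them and part of another, which splits the equations into two classes, and postponed the classification itself. Their paper [5] treats particular subclasses. It contains a nine-parameter discrete Krichever–Novikov equation and a Toda lattice with coefficients linear in the site number. Non-autonomous chains also arise as symmetries of quad-equations [6], while the later theory and classifications in [7–9] concern $n$-independent equations. To my knowledge, the classification announced in [4] has not been carried out.

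This paper carries it out. An equation (1.1) satisfies the five conditions if and only if it is equivalent to a member of one of eleven explicit families. Outside three of these families the coefficients turn out to be two-periodic. The new result is the completeness of the list; its members are known equations or $n$-dependent variants of them.

Section 2 puts the conditions in a convenient form. Section 3 gives the list and the theorems, which are proved in the Appendices.

## 2. The classifying conditions

All functions are analytic and are considered near a generic point. Equations related by a point transformation $\tilde u_n=\tilde u_n(u_n)$ or by $n\to n+1$ are called *equivalent*. Put $\partial_n=\partial/\partial u_n$ and
$$a_n=\partial_{n+1}f_n,\qquad b_n=\partial_nf_n,\qquad c_n=\partial_{n-1}f_n .$$
We always assume $a_nc_n\ne0$ for all $n$.

A *restricted function* is a sequence $F_n(u_{n+i},\dots,u_{n+j})$ with $i,j$ fixed. Let $D$ be the shift of $n$. We write $F_n\sim0$ if $F_n=(D-1)H_n$ with $H_n$ restricted. By [4, Sect. 2], this holds iff the variational derivative $\sum_k\partial_nF_k$ vanishes for all $n$. In that case $F_n$ is *separable*: its mixed derivative in the two extreme variables is zero. Two consequences will be used often.

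* Every function of $n$ alone is $\sim0$.
* **(R)** A function $F_n(u_{n+1}-u_n)$ is $\sim0$ iff it is affine with slope independent of $n$.

The five conditions ask for restricted functions $q_n^{(k)}$ and $y_n$ such that
$$\partial_tp^{(k)}_n=(D-1)q^{(k)}_n,\qquad k=1,2,3,\tag{C1–C3}$$
$$p^{(1)}_n=\log a_n,\qquad p^{(2)}_n=q^{(1)}_n+b_n,\qquad p^{(3)}_n=q_n^{(2)}+\tfrac12(p^{(2)}_n)^2+a_nc_{n+1},$$
$$-a_n/c_n=y_n/y_{n-1},\tag{C4}$$
$$\partial_t\log y_{n-1}+2b_n\sim0.\tag{C5}$$
By Theorems 2 and 3 of [4, Sect. 2], they hold whenever (1.1) has symmetries of orders $i$ and $i+1$, $i\ge4$, and a conservation law of order at least 3. The variational derivative $\Upsilon_n$ of any conserved density satisfies [4, (2.24), (2.25)]
$$f_n\Upsilon_n\sim0,\qquad \partial_t\Upsilon_n+b_n\Upsilon_n+a_{n-1}\Upsilon_{n-1}+c_{n+1}\Upsilon_{n+1}=0.\tag{2.1}$$

The following transformation property is standard.

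*Lemma 1.* Let $w_n=\Theta_n(u)$, with leading derivative nonzero for all $n$, map (1.1) into an equation of the same form. If the $w$-equation satisfies (C1)–(C5), so does (1.1). If (1.1) satisfies (C1)–(C3), the three densities $p^{(k)}$ of the $w$-equation are conserved as functions of $u$.

*Proof.* Let $f_*=a_nD+b_n+c_nD^{-1}$. Appendices B and C of [4] derive the conditions from two formal series:

* $\mathcal L=a_nD+\dots$, with $\mathcal L_t-[f_*,\mathcal L]$ of order $\le-2$;
* $\mathcal S$, of any order $N$, with $\mathcal S_t+\mathcal Sf_*+f_*^T\mathcal S$ of order $\le N-1$.

The steps are reversible. For (C3), let $k_n$ be the coefficient of $D^{-1}$ in $\mathcal L_t-[f_*,\mathcal L]$. It can be removed by the $D^{-2}$ term of $\mathcal L$ iff $a_{n-1}k_n\sim0$, and the residue of the equation for $\mathcal L^2$ gives $a_{n-1}k_n\sim\partial_tp^{(3)}_n$.

The Fréchet derivative $\Theta_*$ conjugates the two linearized equations. So we may conjugate $\mathcal L$ by $\Theta_*$ in either direction, and pull $\mathcal S$ back as $\Theta_*^T\mathcal S\Theta_*$. ∎

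We start from the partial solution in [4, Sect. 3.1]. Write $y_n=\partial_n\partial_{n+1}Z_n(u_n,u_{n+1})$ and
$$\eta_n=\partial_nZ_n,\qquad\theta_n=\partial_nZ_{n-1},\qquad v_n=\eta_n-\theta_n .$$
Then $f_n$ depends only on $u_n$ and $v_n$, and
$$\phi_n:=\partial f_n/\partial v_n=\varepsilon f_n^2+\alpha_n(u_n)f_n+\alpha_n^0(u_n)\ne0,\tag{2.2}$$
with one constant $\varepsilon$ for all $n$. We may multiply all $y_n$ by a common constant. We may also add functions of $u_n$ to $\eta_n$ and $\theta_n$; this freedom is called the *gauge*.

At site $n$ we use $u=u_n,\eta,\theta$ as coordinates and put
$$\partial_n\eta_n=P(u,\eta),\qquad\partial_n\theta_n=M(u,\theta).$$
A prime on a function of $(u,\eta)$ or $(u,\theta)$ differentiates the second argument, and a subscript $u$ the first. On the *link* $(n,n+1)$ we write $x=u_n$, $z=u_{n+1}$, $y=y_n$, $\ell=\log y$, and a bar marks objects at site $n+1$. Then
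$$\eta_z=\bar\theta_x=y,\qquad\ell_x=P',\qquad\ell_z=\bar M',\qquad\kappa_n:=\ell_{xz}/y=P''=\bar M''.\tag{2.3}$$

Since $a_n=\phi_ny_n$,
$$\partial_t\log a_n=(2\varepsilon f_n+\alpha_n)(y_nf_{n+1}-y_{n-1}f_{n-1})+f_n\partial_n\log\phi_n+f_nP'+f_{n+1}\bar M'.$$
Hence (C1) and (C5) become
$$\Phi_n:=e_nf_n\sim0,\qquad\Psi_n:=2b_n+f_n(P'+M')\sim0,\tag{2.4}$$
$$e_n=\partial_n\log\phi_n+P'+M'+\alpha_{n-1}y_{n-1}-\alpha_{n+1}y_n .$$
Writing $\Phi_n=G_n-G_{n-1}$ with $G_n=G_n(u_n,u_{n+1})$, we get
$$p_n^{(2)}=2\varepsilon y_{n-1}f_nf_{n-1}+y_{n-1}(\alpha_{n-1}f_n+\alpha_nf_{n-1})+f_nM'+G_{n-1}+b_n,\tag{2.5}$$
$$p_n^{(2)}\sim2\varepsilon y_nf_nf_{n+1}+j_nf_n+G_n,\qquad j_n=\alpha_{n-1}y_{n-1}+\alpha_{n+1}y_n+\tfrac12(M'-P').\tag{2.6}$$
The reflection $n\to-n$, $y\to-y$ preserves (2.4) and changes the sign of (2.6). So arguments based on these formulas may be reflected.

Throughout, $\beta_n(w)=Aw^2+B_nw+C_n$.

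*Lemma 2.* Consider $\dot w_n=\beta_n(w_n)(w_{n+1}-w_{n-1})+\gamma_n(w_n)$, where $B_n$ is two-periodic, $\gamma_n$ is affine and $\gamma_n\beta_n'/\beta_n$ is constant. Then
$$\tfrac12\partial_tp^{(2)}_n\sim(C_{n-1}-C_{n+1})\beta_n+\gamma_n\big(A(w_{n+1}+w_{n-1})+B_{n+1}\big).\tag{2.7}$$
Suppose also that $A=\gamma_n=0$, that $B_n=B$ for even $n$, and that $B_n=0$, $C_n=C$ for odd $n$. Then
$$\partial_tp^{(3)}_n\sim\big(1-(-1)^n\big)BC\,(C_{n-1}-C_{n+1})\,w_n.\tag{2.8}$$

*Proof.* Up to constants, $p_n^{(2)}=q^{(1)}_{n+1}=2Aw_nw_{n+1}+B_nw_{n+1}+B_{n+1}w_n$. Differentiate and use $\beta_n(\beta_{n+1}-\beta_{n-1})\sim0$. In the second case $p^{(3)}$ is equivalent to the sequence equal to $2BCw_n$ for even $n$ and $B^2w_n^2$ for odd $n$. ∎

## 3. Chain classification

### 3.1 Main classification Theorems

In the list, $B_n$ and $C_n$ are two-periodic, $Q$ is a polynomial of degree at most 4, and $A,\mu,\lambda$ are constants. In (3.3) and (3.4), $w_n$ is a function of $u_{n+1}-u_n$. In (3.6) and (3.7) it is a function of $u_{n+1}+u_n$.

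$$\dot u_n=\beta_n(u_n)(u_{n+1}-u_{n-1}),\tag{3.1}$$
$$\dot u_n=F_n(u_{n+1}-u_{n-1}),\qquad F_n'=\beta_n(F_n),\tag{3.2}$$
$$\dot u_n=w_n+w_{n-1},\qquad w_n'=\beta_n(w_n),\tag{3.3}$$
$$\dot u_n=w_nw_{n-1}+\mu,\qquad w_nw_n'=\beta_n(w_n),\tag{3.4}$$
$$\dot u_n=Q(u_n)\Big(\frac1{u_{n+1}-u_n}+\frac1{u_n-u_{n-1}}\Big),\tag{3.5}$$
$$\dot u_n=\frac1{w_n-w_{n-1}}+(-1)^n\mu,\qquad w_n'=Q(w_n),\tag{3.6}$$
$$\dot u_n=\frac{w_n+w_{n-1}}{w_n-w_{n-1}}+(-1)^n\mu,\qquad w_nw_n'=Q(w_n),\tag{3.7}$$
$$\dot u_n=\frac{h_n+\nu\sqrt{h_n}\sqrt{h_{n-1}}}{u_{n+1}-u_{n-1}}-\frac12\,\partial_{n+1}h_n,\qquad\nu\in\{0,1\}.\tag{3.8}$$
Here $h_n=h_n(u_n,u_{n+1})$ is a polynomial of degree at most 2 in each variable, and $h_{n+1}(x,z)=h_n(z,x)$.

The last three families need not be periodic:
$$\dot u_{2k}=\exp\frac{u_{2k+1}-u_{2k-1}}{\psi_k}+\mu+\lambda k,\qquad\dot u_{2k+1}=\psi_ku_{2k+2}-\psi_{k+1}u_{2k},\tag{3.9}$$
$$\dot u_n=a_nu_{n+1}+b_nu_n+c_nu_{n-1},\tag{3.10}$$
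$$\dot u_n=\lambda_n\sqrt{u_{n+1}-u_n}\sqrt{u_n-u_{n-1}}+\lambda u_n+\mu.\tag{3.11}$$
In (3.9), $\psi_k$ is affine in $k$ and never zero. In (3.10) and (3.11), $a_n,b_n,c_n,\lambda_n$ are arbitrary sequences of numbers.

**Theorem 1.** *If (1.1) satisfies (C1)–(C5) and $\varepsilon\ne0$, it is equivalent to one of (3.2), (3.6)–(3.8).*

**Theorem 2.** *If (1.1) satisfies (C1)–(C5) and $\varepsilon=0$, it is equivalent to one of (3.1)–(3.5), (3.9)–(3.11).*

**Theorem 3.** *All equations (3.1)–(3.11) satisfy (C1)–(C5).*

The proofs are in Appendices A, B and C.

**Corollary.** *Let (1.1) have symmetries of orders $i$ and $i+1$, $i\ge4$, and a conservation law of order at least 3. Then it is equivalent to an equation of the list. In particular, it is equivalent to an equation with two-periodic coefficients or to one of (3.9)–(3.11).*

### 3.2 Examples and comments

The families may overlap. Equations (3.1), (3.2) and two examples from the paper's Section 3.2 appear in [4]: there they are (3.33), (3.41), the autonomous case of (3.8) with $\nu=0$, and the Toda chain. The nine-parameter equation (3.8) with $\nu=0$ is from [5].

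Family (3.9) is the Toda lattice with linear coefficients; as far as I recall, its case $\lambda=0$ is the one found in [5]. For $\lambda=0$ the functions
$$E_k=e^{(u_{2k+1}-u_{2k-1})/\psi_k},\qquad Y_k=u_{2k+2}-u_{2k}$$
satisfy $\dot E_k=E_k(Y_k-Y_{k-1})$ and $\dot Y_k=E_{k+1}-E_k$. So the equation inherits the Toda conservation laws. The term $\mu+\lambda k$ can be removed by the time-dependent shift
$$u_{2k}\to u_{2k}+(\mu+\lambda k)t,\qquad u_{2k+1}\to u_{2k+1}+\mathrm{const}\cdot t^2 .$$

The exception (3.9) in the Corollary cannot be dropped from the classification. The product $a_nc_{n+1}$ is a point invariant, and
$$\frac{a_{2k-1}c_{2k}}{a_{2k}c_{2k+1}}=\frac{\psi_{k-1}}{\psi_{k+1}}$$
is not periodic when $\psi_k$ is not constant.

The theorems classify the solutions of the five conditions. They do not assert that every member has local, time-independent higher symmetries.

## Appendix A: *Proof of Theorem 1*

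**A.1. Conditions (C1) and (C5).** Rescale $y_n$ so that $\varepsilon=-1$. After a point transformation and a gauge, (2.2) gives at each site
$$f=\mu(u)+g(v),\qquad g'=r-g^2,\qquad\alpha=2\mu,$$
where either $r=1$, $g=\coth v$, or $r=0$, $g=1/v$.

Separability of $\Psi=2\mu'+2g'(P-M)+(g+\mu)(P'+M')$ reads
$$P''-M''-6g(P'+M')+(12g^2-4r)(P-M)=0.$$
Functional equations of this type are familiar from Calogero–Moser systems in external fields.

Three values of $\theta$ give a linear system for $P,P',P''$ with a Vandermonde determinant. So $P$, and likewise $M$, continues meromorphically to the whole plane, and we may let $v\to0$. The leading term gives $M=P$. The term of order $v^3$ gives $P^{(5)}-20rP'''+64r^2P'=0$. Thus
$$P=\sum_{i=0}^4p_i(u)\eta^i\quad(r=0),\qquad P=\sum_{i=-2}^2p_i(u)e^{2i\eta}\quad(r=1).$$

Put $\Pi=P(\eta)-P(\theta)$ and $W=(P''+8rP)/6$. The first order in $v$ identifies the separable expression:
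$$2g'\Pi+g\,(P'(\eta)+P'(\theta))=W(\eta)-W(\theta).$$
By (2.3), this is $\sim\frac43r\Pi$.

Now define
$$V_+(\eta)=\mu P(\eta)+\mu_{n+1}y_n,\qquad V_-(\theta)=\mu P(\theta)+\mu_{n-1}y_{n-1},\qquad d_n=\frac{(\mu y)_x+(\bar\mu y)_z}{y}.$$
Then $V_+'=d_n-\mu'$ and $V_-'=d_{n-1}-\mu'$, and
$$\Phi=W(\eta)-W(\theta)-2r\Pi+\mu\,(P'(\eta)+P'(\theta))+2\mu(\mu_{n-1}y_{n-1}-\mu_{n+1}y_n)-2g(V_+-V_-).$$
Separability gives $2g(V_+-V_-)=V_+'+V_-'$. As before, this yields $V_+=V_-=:V$ and $V'''=4rV'$. We now have $\Psi\sim\frac43r\Pi+d_n$ and $\Phi\sim-\frac23r\Pi-d_n$. Therefore
$$r\Pi\sim0.\tag{A1}$$

**A.2. Condition (C2) gives $d_n=0$.** By (2.6), modulo two-point functions,
$$p^{(2)}\sim-2yg\bar g+\tfrac12g\,(P'(\theta)-P'(\eta)).$$
The last term is regular at $v=0$. Using $\dot v_n=y_ng_{n+1}-y_{n-1}g_{n-1}+g\Pi+V(\eta)-V(\theta)$, we obtain
$$\begin{aligned}\partial_t(yg\bar g)\sim{}&yg\bar g\,\big\{[gP'(\eta)+g'\Pi]+[\bar g\bar P'(\bar\theta)+\bar g'\bar\Pi]+\mu\ell_x+\bar\mu\ell_z\big\}\\&+y\bar gg'\big(V(\eta)-V(\theta)\big)+yg\bar g'\big(\bar V(\bar\eta)-\bar V(\bar\theta)\big)+y^2(r\bar g^2-\bar rg^2).\end{aligned}$$

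For fixed $x,z$, the four-point part of $\partial_tp^{(2)}$ is meromorphic in $\theta,\bar\eta$ and must be separable. So its coefficient of $1/(v\bar v)$ vanishes. Only the displayed expression contributes to it. The two square brackets tend to $\kappa/2$ and $-\kappa/2$, so the coefficient is
$$y\big(\mu\ell_x+\bar\mu\ell_z-V'(\eta)-\bar V'(\bar\theta)\big)=-yd_n.$$
Hence $d_n=0$ and $V'=-\mu'$. If $r\neq0$, the equation $V'''=4rV'$ then gives $\mu'=0$.

**A.3. The case $\kappa=0$.** By (2.3) and $M=P$, if one $\kappa_n$ vanishes, all do. Choose coordinates with $y_n=1$, $\eta=u_{n+1}$, $\theta=u_{n-1}$; the $r_n$ are then constants. The relations $d_n=0$ and $V_+=V_-$ show that $\mu_n$ is two-periodic and $\mu_n'=(-1)^n\lambda$.

* If $\lambda\ne0$, all $r_n$ vanish. A shift and the substitution $u_n=e^{\tilde u_n}$ give (3.6) with $Q=w$.
* If $\lambda=0$, apply Lemmas 1 and 2 to $w_n=g_n$. We get $(r_{n-1}-r_{n+1})g_n^2\sim0$. So $r_n$ is two-periodic, and the equation is (3.2).

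**A.4. One link, $\kappa\ne0$.** By (A1), $rP(\eta)-\bar r\bar P(\bar\theta)=\tau_n(x)-\tau_{n+1}(z)$ for some functions $\tau_n$. If $r=1$ and $\bar r=0$, then $P_u+PP'=\tau_n'$, which the extreme power of $e^{2\eta}$ forbids. So $r$ is the same at all sites.

We show that one of two alternatives holds:

* **(i)** at both ends, the same one of $\eta$, $e^{2\eta}$, $e^{4\eta}$ (at the right end, with $\bar\theta$ in place of $\eta$) obeys a Riccati equation;
* **(ii)** neither end is of this kind, and after a normalization $\eta,\bar\theta$ depend only on $x+z$ or only on $x-z$.

*Case $r=0$.* If $\deg\bar P\ge2$, a nonconstant polynomial $H(z,\bar\theta)$ cannot be a function of $x$ alone. Indeed, $H_u+\bar PH'$ has a nonzero leading term.

Apply this to $\kappa$ and to $J=\kappa_{xz}/y-\kappa^2/2$, where $\kappa_{xz}/y=(P''_u+PP''')'$. If $\deg P\le2$, then $\kappa$ depends on $x$ only. If $\deg P\le3$, so does $J$. If $\deg P=4$, then $J=48p_4^2\eta^4+\dots$. Hence either both degrees equal 2, which is (i), or both equal 3, or both equal 4.

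In the last two cases, make $P$ and $\bar P$ monic by point transformations and remove their second coefficients by the gauge. For degree 3, (2.3) says $\eta=\bar\theta$, so $\eta_x=\eta_z$.

For degree 4 it says $\eta^2+p_2/6=\bar\theta^2+\bar p_2/6$. Differentiating twice in $x$ gives
$$y^2=P^2+R,\qquad R=\eta P_u+\tfrac1{12}(p_2''-p_2'P').$$
The relation $\ell_x=P'$ becomes $2PP_u+R_u+PR'-2P'R=0$. Its coefficients of $\eta^6,\eta^5,\eta^4$ give successively $p_2'=p_1'=p_0'=0$. So $y=\pm P$, that is, $\eta_z=\pm\eta_x$. The same holds for $\bar\theta$.

*Case $r=1$.* Gauge $\tau_n$ away, so that $P(\eta)=\bar P(\bar\theta)$. Then $\eta_{zz}=\eta_{xx}$. Together with $\ell_x=P'$, this gives
$$y^2=P^2+2S,\qquad S'=P_u,\qquad S_u=2(P'S-PS').\tag{A2}$$
The term linear in $\eta$ in the last equation gives $p_0'=0$. Similarly $\bar p_0'=0$.

Write $P=p_0+P_1+P_2$ with $P_i=p_ie^{2i\eta}+p_{-i}e^{-2i\eta}$. Since $P=\bar P$ and $P''=\bar P''$, the differences $P_i-\bar P_i$ are constant. If $P_1$ or $P_2$ vanishes, we have (i).

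Otherwise we may assume $p_2\ne0$ and $p_0=0$. Let $S_0(u)$ be the constant term of $S$, and put $T_\pm=p_{\pm2}'p_{\mp1}+2p_{\pm2}p_{\mp1}'$. Then (A2) gives
$$2p_{\pm2}p_{\pm1}'=p_{\pm1}p_{\pm2}',\qquad p_2''=32S_0p_2,\qquad p_{\pm1}''=8S_0p_{\pm1}\mp6T_\pm .$$

The identity $(y^{-1}\partial_x)^2\bar P_1=4\bar P_1$, with $\bar P_1=P_1+c$, reads
$$P_{1,uu}+P_uP_1'+2PP_{1,u}'-P'P_{1,u}=8SP_1+4cy^2 .$$
Its coefficient of $e^{8\eta}$ gives $c=0$. Those of $e^{\pm2\eta}$ give $p_{\pm1}''=8S_0p_{\pm1}\pm4T_\pm$. Hence $T_\pm=0$.

Define $\lambda$ by $p_2'=2\lambda p_2$. Since $P_1\neq0$, these relations give $p_i'=i\lambda p_i$ for all $i$. Comparing the equations for $p_2''$ and $p''_{\pm1}$ shows that $\lambda$ is constant and $8S_0=\lambda^2$. Thus $y^2=(P+\lambda/2)^2$.

After the gauge $\eta\to\eta+\lambda x/2$, $P$ has constant coefficients and $y=\pm P$. This gauge is unique up to a constant, so it serves both links of the site. The same holds at the right end, and we have (ii).

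**A.5. Joining the links.** Suppose first that $\mu\not\equiv0$. Then no $\mu_n$ vanishes, because $d_n=0$ with exactly one of $\mu,\bar\mu$ zero would give $\kappa=0$.

For $r=0$, choose coordinates with $\mu_n=(-1)^n$. For $r=1$ the $\mu_n$ are constants, and $d_n=0$, $y_{xx}=y_{zz}\neq0$ give $\mu_n^2=\mu_{n+1}^2$. Sign changes then give $\mu_n=(-1)^n\mu$. In both cases $V'=0$, and a gauge makes $V=0$. So $\eta_n$ and $\theta_{n+1}$ depend only on $u_n+u_{n+1}$.

If $\mu=0$ and (ii) holds, sign changes lead to the same conclusion. Constant gauges then give $\theta_{n+1}=\eta_n$. Hence all $P_n$ coincide and have constant coefficients. This is (3.6) with $w=\eta$, or (3.7) with $w=e^{2\eta}$.

There remains $\mu=0$ with (i). The general solution of a Riccati equation is linear-fractional in the integration constant $c$. Hence $1/\eta_c=h(u_n,c)$ is at most quadratic in $c$. Take $c$ as the coordinate at both neighbours of site $n$. Then
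$$1/y_n=h(u_n,u_{n+1}),\qquad1/y_{n-1}=h(u_n,u_{n-1}),\qquad v=\int_{u_{n-1}}^{u_{n+1}}\frac{dc}{h(u_n,c)} .$$
Evaluating $g(v)$ gives (3.8) with $\nu=0$ for $\eta$ or $e^{2\eta}$. For $e^{4\eta}$, the identity $\coth v=\coth2v+1/\sinh2v$ gives (3.8) with $\nu=1$ and $h$ replaced by $h/2$.

Each site has received two coordinates, one from each neighbour. The vector fields $h(u_n,c)\partial_n$ are quadratic in both coordinates. Since $\kappa\ne0$, they span a space of dimension at least 2. Two independent quadratic fields determine a coordinate up to a Möbius map. So the coordinates can be chosen consistently, $h_n$ is biquadratic, and $h_{n+1}(x,z)=h_n(z,x)$. ∎

## Appendix B: *Proof of Theorem 2*

**B.1. Two kinds of sites.** By (2.2), each site can be normalized in one of two ways:

* an *L-site*, with $\alpha=0$ and $f=v$;
* an *E-site*, with $\alpha=1$ and $f=e^v+\mu(u)$.

At an L-site, separability of $\Psi$ gives $P''=M''$. So $\kappa_n=\kappa_{n-1}$ depends on $u_n$ only.

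At an E-site it gives $P''+3P'+2P=M''-3M'+2M$, and a gauge makes both sides zero. Put $\xi=e^{-\eta}$ and $\zeta=e^\theta$. Using separability of $\Phi$ as well, we get
$$P=p_1\xi+p_2\xi^2,\qquad M=m_1\zeta+m_2\zeta^2,$$
$$\alpha_{n+1}y_n=A+l\xi-p_2\xi^2,\qquad\alpha_{n-1}y_{n-1}=A+\tilde l\zeta-m_2\zeta^2,$$
with coefficients depending on $u$.

If the right neighbour is an L-site, then $A=l=p_2=0$. Also $\kappa=P$ is independent of $x$, so $P=0$. The left side is symmetric.

On an E–E link, $\ell_x=P'$ shows that $A$ is constant. Computing $2y+\ell_z-2\ell_x-\kappa$ from both ends gives $2A+(l+p_1)\xi=2\bar A$. Hence $\bar A=A$ and $y=A-P=A-\bar M$. After constant gauges,
$$w_n=e^{\eta_n-Au_n}=e^{Au_{n+1}-\theta_{n+1}}$$
is a function of $u_{n+1}-u_n$. It satisfies $w_nw_n'=\beta_n(w_n)$, with $B_n,C_n$ so far arbitrary constants.

On a link joining an E-site to an L-site, define $w_n$ from the E-end and put $B_n=C_n=0$. Let $\tilde y_n=B_n/w_n+C_n/w_n^2$. At every E-site,
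$$\begin{gathered}f_n=w_nw_{n-1}+\mu_n,\qquad e_n=\frac{B_{n-1}}{w_{n-1}}-\frac{B_n}{w_n},\qquad j_n=2A+\frac{B_{n-1}}{2w_{n-1}}+\frac{B_n}{2w_n},\\ \Psi_n-\Phi_n=2\mu_n'+2\mu_n(\tilde y_n-\tilde y_{n-1}).\end{gathered}\tag{B1}$$

Put $\omega_n=\mu_{n+1}-\mu_n$. On an E–E link, $\omega\tilde y$ must be separable. Suppose $\omega\tilde y\ne0$, and let $k=\tilde y''/\tilde y'$. Then
$$\mu'+\bar\mu'+k\omega=0.\tag{B2}$$
Applying $\partial_x\partial_z$ gives $k''=kk'$, so $\tilde y'$ is a polynomial in $\tilde y$. But $\tilde y'=-(2\tilde y-B_n/w)(\tilde y+A)$. This forces $B_nC_n=0$, and
$$\tilde y'=-\tilde y\,y/\iota_n,\qquad\iota_n=1\ \text{ if }C_n=0,\qquad\iota_n=\tfrac12\ \text{ if }B_n=0 .$$
For $A=0$, a shift gives $y=\iota_n/(z-x)$. Then (B2) says that $\mu$ and $\bar\mu$ are the same polynomial of degree at most 2.

**B.2. Only E-sites.** By (B1), there are functions $\tau_n(u_n)$ with
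$$(B_{n-1}-B_{n+1})w_n+B_n\omega_n/w_n=\tau_{n+1}-\tau_n,\qquad\mu_n'-\omega_n\tilde y_n\sim0.\tag{B3}$$
We have $G_n=B_{n-1}w_n-B_n\mu_n/w_n+\tau_n$, and so
$$p^{(2)}\sim2Aw_nw_{n-1}+(B_{n+1}+B_{n-1})w_n+\tau_n+2A\mu_n .$$

*Case $A\ne0$.* The term $B_n\omega_n/w_n$ is separable and $w_n''\ne0$. So $B_n$ is two-periodic. Modulo two-point functions,
$$\partial_tp^{(2)}\sim2A(w_n'\omega_nw_{n-1}+w_{n-1}'\omega_{n-1}w_n)+(\tau_n'+2A\mu_n')w_nw_{n-1}.$$
Separability shows that $d_n=\mu_n'+\mu_{n+1}'+\omega_n(A-C_n/w_n^2)$ is constant.

If $\omega\tilde y\ne0$, then (B2) gives $d_n=2\omega y$ or $d_n=3\omega y$. So $1/y$ is separable, hence affine. This is impossible, because $(1/y)'=\tilde y/(\iota_n y)$ is not constant.

Thus $\omega_n\tilde y_n=0$ for all $n$. By (B3) the $\mu_n$ are affine, and constancy of $d_n$ then makes them constant. Now (2.7) applies with $\gamma_n=A\omega_nw_n$ and gives $\omega_n+\omega_{n+1}=0$. If $\omega_n\ne0$, all $\tilde y_n$ vanish and we have (3.2). Otherwise (2.7) and (R) make $C_n$ two-periodic, and we have (3.4).

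*Case $A=0$.* By B.1, $\mu_n=\lambda_2u_n^2+\lambda_1u_n+\mu$ for all $n$, with $\lambda_1=\lambda_2=0$ if some $B_nC_n\ne0$. We first show that $\lambda_2=0$ and $B_n$ is two-periodic.

* Suppose some $C_n\ne0$. The second relation in (B3) reads $\lambda_2(2-\iota_n-\iota_{n-1})=0$, so $\lambda_2=0$. The first relation and (R) then make $B_n$ two-periodic.
* Suppose all $C_n=0$, and put $J_n=(B_{n-1}-B_{n+1})B_n$. Then $\tau_n'=J_n-\lambda_2=J_{n-1}+\lambda_2$. The variational derivative of $p^{(2)}$ is the constant $3\tau_n'$. It must vanish, since $f_n$ is not separable. So $J_n=\lambda_2=0$.

Now (2.7), with $\gamma_n=\lambda_1\iota_nw_n$, gives
$$\big[B_n(C_{n-1}-C_{n+1})+\lambda_1\iota_nB_{n+1}\big]w_n\sim0 .$$
If all $B_n=0$, the equation is (3.11). Assume that this is not so.

If some $C_n\neq0$, all the brackets vanish by (R), and $\lambda_1=0$. Then $C_n$ is two-periodic, by (2.8) when half of the $B_n$ vanish. This is (3.4).

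If all $C_n=0$, rescale so that $w_n=u_{n+1}-u_n$. For the $w$-equation,
$$p^{(2)}_n=w_{n+1}+w_n+\lambda_1(n+1),\qquad q_n^{(2)}\sim2w_nw_{n-1}+2\lambda_1u_n .$$
Hence $p^{(3)}\sim w_n^2+2w_nw_{n+1}$ and $\partial_tp^{(3)}\sim2\lambda_1p^{(3)}$. So $\lambda_1=0$, and we have (3.4).

**B.3. Two forms with only L-sites.** The later cases reduce to these.

*Form (a):* $f_n=\beta_n(u_n)(u_{n+1}-u_{n-1})+\gamma_n(u_n)$, with arbitrary functions $\beta_n,\gamma_n$.

Here $\Phi=f\beta'/\beta$ and $\Psi=2b$. So $\beta_n=Au^2+B_nu+C_n$. With $J_n=B_{n+1}-B_{n-1}$, both $\gamma_n'-J_nu$ and $\gamma_n\beta_n'/\beta_n-J_nu$ are constant. Shifts of the $u_n$ add arbitrary multiples of $\beta_n$ to $\gamma_n$.

If $A\ne0$, use shifts to make $\gamma_n$ affine. Then $J_n=0$, and a two-periodic shift gives $B_n=0$. So $\gamma_n=\lambda_nu_n$ with $\lambda_nC_n=0$. By (2.7), $C_n$ is two-periodic and $\lambda_n=(-1)^n\lambda$. For $\lambda=0$ this is (3.1). For $\lambda\neq0$, the substitution $u_n=\exp((-1)^n\tilde u_n)$ gives (3.3).

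If $A=0$, the two relations give $J_n=0$. Shifts make $\gamma_n=0$ where $B_n\ne0$, and $\gamma_n=\lambda_nu_n$ elsewhere. If all $B_n=0$, the equation is (3.10). Otherwise (2.7) and (2.8) give (3.1).

*Form (b):* $f_n=w_n+w_{n-1}+\mu_n(u_n)$, where $w_n=w_n(u_{n+1}-u_n)$, $w_n'=\beta_n(w_n)$, and $B_n,C_n$ are arbitrary.

Since $\Psi-\Phi\sim2\mu_n'$, the $\mu_n$ are affine. Also
$$\Phi\sim(B_{n-1}-B_{n+1})w_n+\omega_n\beta_n'(w_n).$$
Adding constants to $w_n$ only changes $\mu_n$. We need three cases.

(b1) *$A\ne0$.* Take $B_n=0$. Separability of $\omega_nw_n$ gives $2A\omega_nw_n+\mu_n'+\mu_{n+1}'=0$. So either all $\omega_n=0$, or all $C_n=0$ and $\omega_nw_n'=-\lambda w_n$ with $\lambda\neq0$. Formula (2.7) excludes the second option. In the first it makes $C_n$ two-periodic, giving (3.3).

(b2) *$A=0$ and all $B_n\ne0$.* Take $C_n=0$. Then $B_n$ is two-periodic and $(B_{n-1}-B_n)\mu_n'=0$. By (2.6), $p^{(2)}\sim2B_{n+1}w_n+j\mu_n$ with $j=(B_n+B_{n+1})/2$. Therefore
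$$\partial_tp^{(2)}\sim w_n\big[2B_nB_{n+1}\omega_n+j(\mu_n'+\mu_{n+1}')\big]+j\mu_n'\mu_n .$$
An exponential of $z-x$ times a nonzero affine function is not separable. So the bracket vanishes, $\omega_n=0$, and we have (3.3).

(b3) *$A=0$, and $B_n\ne0$ exactly for even $n$.* Put $x_k=B_{2k}u_{2k}$ and $z_k=B_{2k}u_{2k+1}$. Condition (C1) reads $\dot z_k-\dot x_k\sim0$. So, up to additive constants,
$$\dot x_k=E_k+Y_k,\qquad\dot z_k=E_k+Y_{k+1},\qquad E_k\propto e^{z_k-x_k},\qquad Y_k=\lambda_kx_k+\tilde\lambda_kz_{k-1}.$$
Here $p^{(2)}\sim2Y_k$, and $\dot Y_k=\lambda_kE_k+\tilde\lambda_kE_{k-1}+(\lambda_k+\tilde\lambda_k)Y_k+\mathrm{const}$. Thus $\lambda_k=-\tilde\lambda_k=-\tilde\lambda_{k+1}$. The equation is (3.3), except that $C_n$ might vary for even $n$. This is excluded by (2.8) and (R).

**B.4. Only L-sites, $\kappa\ne0$.** Here $\kappa$ is a constant, which we scale to $-2$. Gauge $\eta$ and $\theta$ separately so that
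$$P=U_+(u)-\eta^2,\qquad M=U_-(u)-\theta^2,\qquad f=\eta-\theta+\mu(u).$$
Then
$$\Phi=-2(\eta^2-\theta^2)-2\mu(\eta+\theta),\qquad\tfrac12(\Psi-\Phi)=\theta^2-\eta^2+U_+-U_-+\mu'.$$
Separability on a link gives
$$3\eta^2-U_+=3\bar\theta^2-\bar U_-,\qquad\mu'+\bar\mu'=2\mu\eta+2\bar\mu\bar\theta.\tag{B4}$$
So $\eta^2-\theta^2\sim\frac13(U_+-U_-)$ and $\mu(\eta+\theta)\sim\mu'$. It follows from (2.4) that $U_+-U_-$ and $\mu'$ are constant at each site.

The Liouville equation $\kappa=-2$ gives $y=X'Y'/(X-Y)^2$ with $X=X(x)$, $Y=Y(z)$. The functions $-2U_+$ and $-2\bar U_-$ are the Schwarzians of $X$ and $Y$. Put $X'^2=Q(X)$ and $Y'^2=\bar Q(Y)$. The first relation in (B4) becomes
$$12Q-6Q'(X-Y)+Q''(X-Y)^2=12\bar Q+6\bar Q'(X-Y)+\bar Q''(X-Y)^2 .$$
Three differentiations give $Q^{(5)}=\bar Q^{(5)}=0$, and setting $X=Y$ gives $\bar Q=Q$. So $U_+$ and $\bar U_-$ are both given by $U=(3Q'^2-4QQ'')/(16Q)$. Moreover,
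$$U_{xx}-8U^2=\tfrac14(Q'Q'''-QQ'''')-\tfrac18Q''^2=\mathrm{const}.$$

If one $U_\pm$ is constant, all are, and $\eta=\pm\bar\theta$. Sign changes then give form (b1).

Otherwise the last identity forces $U_+=U_-$ at every site. The projective coordinates of adjacent links then agree, and $Q$ is the same on all links. For $\mu=0$ this is (3.5).

If $\mu\not\equiv0$, (B4) says that all the fields $\mu_n\partial_n$ are one quadratic field in the coordinate $X$. If $\mu'=0$, then $Q$ is proportional to its square and $U$ is constant, which was excluded. So $\mu_n=\lambda u_n$ after shifts, with $\lambda\ne0$. Then $\eta,\theta$ are homogeneous of degree $-1$, and (2.6) gives
$$p^{(2)}\sim\rho=(\eta-\theta)^2-2\eta^2+\tfrac23U .$$
Now $\partial_t\rho$ is $-2\lambda\rho$ plus a term of degree $-4$. So (C2) would force $\rho\sim0$, but $\rho$ is not separable.

**B.5. The remaining lattices.** Now $\kappa=0$ at all L-sites and $A=0$ at all E-sites, and there is at least one L-site.

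At an L-site, the four quantities
$$p=P',\qquad m=M',\qquad\sigma^+=\alpha_{n+1}y_n,\qquad\sigma^-=\alpha_{n-1}y_{n-1}$$
depend on $u$ only. We have
$$e=p+m+\sigma^--\sigma^+,\qquad j=\sigma^++\sigma^-+\tfrac12(m-p),$$
and $\Psi=(3p+m)\eta-(p+3m)\theta$ up to a function of $u$. Put $\nabla_+H=H'+pH$ and $\nabla_-H=H'+mH$. Separability on the links gives
$$\nabla_+e=K_n,\quad\nabla_-e=K_{n-1},\quad\nabla_+(3p+m)=K_n^*,\quad\nabla_-(p+3m)=K_{n-1}^*,$$
where the constants $K_n,K_n^*$ vanish on links with an E-end.

By (2.6), $p^{(2)}$ is equivalent to a two-point function. Let $\Upsilon$ be its variational derivative. Separability of $f\Upsilon$ gives:

* at an L-site, $\Upsilon=\chi(u)(\eta+\theta)$ plus a function of $u$;
* at an E-site, $\Upsilon$ is a combination of $\xi$ and $\zeta$ with coefficients depending on $u$. In particular, *a constant $\Upsilon$ at an E-site is zero*.

We compare $\partial_{n+1}\Upsilon_n=\partial_n\Upsilon_{n+1}$ with (2.6).

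* On an L–L link, $\chi_n=\chi_{n+1}=3K_n-K_n^*$.
* If the right neighbour is an E-site, $\chi=\nabla_+j$ and $\chi'=\sigma^+\chi$.
* If the left neighbour is an E-site, $\chi=-\nabla_-j$ and $\chi'=-\sigma^-\chi$.

*Step 1: an L-site with an E-neighbour has $p=m=0$.* Let this neighbour be on the right. First, $\chi=0$. If the left neighbour is an L-site, this holds because $\chi$ is constant. If it is an E-site, $\chi\ne0$ would give $\sigma^-=-\sigma^+$, hence $m=p$, $j=0$ and $\chi=0$.

Since $p=(\log\sigma^+)'$, the products of $\sigma^+$ with $e$, $j$ and $3p+m$ are constant. The identity $4\sigma^+=3p+m-2e+2j$ shows that $\sigma^+$ is constant. So $p=0$ and $m$ is constant. If the left neighbour is an E-site, $m=0$ by reflection. Otherwise $0=\chi=3K_{n-1}-K_{n-1}^*=-3m\sigma^+$.

*Step 2: an L-site with no E-neighbour.* Put $N_n=(K_n^*-K_n)/2$. Then $p'+p^2=N_n$ and $m'+m^2=N_{n-1}$. Also
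$$(p-m)^2=2(N_n+N_{n-1})-K_n-K_{n-1},\qquad p^2-m^2=K_n-K_{n-1}.$$
So either $p=m$ and $\chi=2N_n=2N_{n-1}$, or $p\ne m$ are constants and $\chi=2pm$.

If all sites are L-sites with $p=m$, coordinates with $y_n=1$ give form (a).

If $\chi\ne0$, there are no E-sites, by Step 1. A site with $p\ne m$ then has $\chi\ne2N_n,2N_{n-1}$, so its neighbours also have $p\neq m$. Since $p^2=\bar m^2\ne0$, sign changes give form (b2).

We are left with $\chi=0$. After a shift, each L-site has one of four types:
$$(0)\ p=m=0;\qquad(1)\ p=m=1/u;\qquad(+)\ p\ne0=m;\qquad(-)\ p=0\ne m .$$
Types $(+)$ and $(-)$ occur in adjacent pairs, in this order, with $\bar m^2=p^2$.

*Step 3: no two E-sites are adjacent.* Otherwise, up to reflection, $n-1$ is an L-site and $n,n+1$ are E-sites. Let $e,j,\sigma^\pm$ be the constants at site $n-1$, and write $\sigma=\sigma^+$. Then $j-e=2\sigma\ne0$, and
$$f_{n-1}=\sigma u_n-\theta(u_{n-2})+\gamma(u_{n-1}),\qquad w_{n-1}\propto e^{-\sigma u_{n-1}}.$$

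The dependence of $\sum\Phi$ and $\sum(\Psi-\Phi)$ on $u_{n-1}$ shows that $e\gamma+T$ and $2\gamma'-e\gamma$ are affine. Here $T=\mathrm{const}\cdot e^{\sigma^-u_{n-1}}-B_nw_{n-1}$. So $2T'-eT$ is affine, which gives $jB_n=0$.

The dependence on $u_n$ gives
$$e\sigma+\partial_n(B_n\omega_n/w_n-B_{n+1}w_n)=0,\qquad e\sigma=2\mu_n''-2\partial_n(\omega_ny_n),$$
$$\Upsilon_n=(j+2e)\sigma+\tfrac12\partial_n(B_n\omega_n/w_n+B_{n+1}w_n).$$

* If $B_n=0$, the first relation gives $B_{n+1}=e=0$. Then $\Upsilon_n=j\sigma\ne0$.
* If $B_n\ne0$, then $j=0$ and $e\ne0$, and the second relation forces $\omega_n\ne0$. By B.1, $C_n=0$ and $\mu_n=\lambda_2u^2+\dots$. The relations give $\lambda_2=e\sigma/2$, $B_nB_{n+1}=-3e\sigma/2$ and $\Upsilon_n=3e\sigma\ne0$.

Both options give a nonzero constant $\Upsilon$ at an E-site, a contradiction.

*Step 4: the order of the sites.* Let $n-1$ be an L-site. Let $n$ be either of type $(+)$ (first case), or of type $(0)$ with an E-site on its right (second case). Then $e_n$ is a nonzero constant. Write $f_n=\eta^0-\theta^0(u_{n-1})+\gamma(u_n)$, where $\eta^0$ is a pure exponential in the first case and $\sigma^+u_{n+1}$ in the second.

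The $u_n$-derivatives of $\sum\Phi$ and $\sum\Psi$ give
$$e_n\gamma'+e_{n-1}y_{n-1}=0,\qquad2\gamma''+p_n\gamma'+(3p+m)_{n-1}y_{n-1}=0 .$$
So $\gamma''=0$. Also $(3p+m)_{n-1}$ equals $e_{n-1}$ in the first case and $0$ in the second. This leaves three options for site $n-1$:

* type $(-)$, in the first case;
* type $(0)$ with an E-site on its left, in the second case;
* type $(0)$ with no E-neighbour.

We exclude the third. In it $\gamma'=0$ and $G_{n-1}=G_{n-2}=gu_{n-1}+\mathrm{const}$, where $g=e_ny_{n-1}=e_{n-2}y_{n-2}\ne0$. Formula (2.6) gives
$$\Upsilon_n=0,\qquad\Upsilon_{n-1}=g\,(2-j_n/e_n+j_{n-2}/e_{n-2}).$$
The latter is a nonzero constant, since $-j_n/e_n\in\{\frac12,1\}$ and $j_{n-2}/e_{n-2}\in\{0,\frac12,1\}$.

By (2.1), $y_{n-1}\Upsilon_{n-1}=y_n\phi_{n+1}\Upsilon_{n+1}$, and the left side is a nonzero constant. In the first case $y_n$ depends on $u_n$ while $\phi_{n+1}\Upsilon_{n+1}$ does not. In the second case $\Upsilon_{n+1}$ is constant, hence zero. Both are contradictions.

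Together with its reflection, this leaves two possibilities. Either types $(+)$ and $(-)$ alternate, which is form (b3). Or the E-sites are separated by gaps of one or two sites of type $(0)$.

*Step 5: isolated E-sites.* All $y_n$ are now constant. The condition $\Psi\sim0$ makes every $\mu_n$ affine, and also the one-point part $\gamma_n$ of $f_n$ at every L-site. At an E-site,
$$G_{n-1}=G_n=gu_n+\mathrm{const},\qquad g=e_{n-1}y_{n-1}=e_{n+1}y_n,$$
and $\Upsilon_n=4g+2y_{n-1}^2-2y_n^2$ must vanish. Hence
$$\sigma^-_{n-1}y_{n-1}=\sigma^+_{n+1}y_n=\tfrac12(y_{n-1}^2+y_n^2)=:\Lambda.\tag{B5}$$
So all gaps have the same length.

Suppose the length is two, with E-sites at $0$ and $3$. Then $\Lambda=0$. The condition $\Phi\sim0$ gives $\gamma_1'=-y_1y_2/y_0$ and $\gamma_2'=y_0y_1/y_2$. By (2.5), up to constants,
$$p^{(2)}_1=p^{(2)}_2=p^{(2)}_3=y_1(y_0u_2-y_2u_1).$$
So $q^{(2)}$ is affine. The exponentials in $\sum a_nc_{n+1}$ cancel because $\Lambda=0$. Per period, $p^{(3)}$ is therefore $\frac32y_1^2(y_0u_2-y_2u_1)^2$ plus affine terms.

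Its variational derivative $\tilde\Upsilon$ is constant at site 3, hence zero there. Then (2.1) gives $y_2\tilde\Upsilon_2=y_3\tilde\Upsilon_4$. This is impossible, since only the left side depends on $u_1$.

So the length is one, and we place the E-sites at even $n$. At an L-site, (2.4) gives $e\gamma'=0$. Also $\Upsilon=j\gamma'$, and (2.1) gives $j\gamma'^2=0$. As $j\ne e$, we get $\gamma'=0$, and shifts give $\gamma=0$.

Put $x_k=u_{2k}$, and let $v_k,\mu_k$ refer to site $2k$. By (B5) and (2.5),
$$\dot v_k=\Lambda(x_{k+1}-2x_k+x_{k-1}),\qquad p^{(2)}_{2k-1}=p^{(2)}_{2k}-\mu_k'=\Lambda(x_k-x_{k-1}),$$
$$q^{(2)}_{2k-1}=2\Lambda\dot x_{k-1},\qquad q^{(2)}_{2k}=\Lambda(\dot x_k+\dot x_{k-1}).$$
Per period, we obtain
$$p^{(3)}\sim2\Lambda e^{v_k}+4\Lambda\mu_k+\Lambda^2(x_k-x_{k-1})^2+\Lambda\mu_k'(x_k-x_{k-1}),$$
$$\partial_tp^{(3)}\sim\Lambda(5\mu_k'-\mu_{k+1}')\dot x_k-2\Lambda^2(x_{k+1}-2x_k+x_{k-1})\mu_k.\tag{B6}$$
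The exponentials give $\mu_{k+1}'=5\mu_k'$, and the products $x_kx_{k+1}$ give $\mu_{k+1}'=-\mu_k'$. So the $\mu_k$ are constants, and (B6) then makes them affine in $k$.

Finally, rescale so that $\Lambda=1$ and $v_k=(u_{2k+1}-u_{2k-1})/\psi_k$. The formula for $\dot v_k$ forces $\dot u_{2k+1}=\psi_kx_{k+1}-\psi_{k+1}x_k$ and $\psi_{k+1}+\psi_{k-1}=2\psi_k$. This is (3.9). ∎

## Appendix C: *Proof of Theorem 3*

For (3.10), all the quantities in the conditions depend on $n$ only. The conditions hold for (3.1) by [4, Sect. 3.2]. They hold for (3.5), and for (3.8) with symmetric $h_n$, because these equations belong to Yamilov's list [2, 3].

Lemma 1 covers six more families:

* $F_n$ maps (3.2) to (3.1);
* $w_n$ maps (3.3) and (3.4) to (3.1);
* $w_n$ maps (3.6) and (3.7) to (3.5), with $Q$ and $2Q$ respectively;
* $\sqrt{u_{n+1}-u_n}$ maps (3.11) to (3.10).

For (3.9), use the coordinates of Step 5. There $\Psi_n=0$, $\Phi_n=G_n-G_{n-1}$, the flux $q^{(2)}$ is displayed, and the right side of (B6) is $\sim0$.

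It remains to treat (3.8) with general $h_0$. The form (3.8) is preserved by Möbius changes of the odd variables. These act on the $3\times3$ coefficient matrix of $h_0$ through $SO_3(\mathbb C)$. A generic complex matrix is a symmetric matrix times an element of this group. So, for a dense set of $h_0$, the equation is equivalent to one with symmetric $h_0$.

Each condition states that a variational derivative vanishes. This derivative depends analytically on $h_0$, because the fluxes of the preceding conditions are recovered by finite sums and can be chosen analytic in $h_0$. The conditions therefore extend, one after another, to all $h_0$. ∎
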